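\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\Ls}{\Lambda^*}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\lang}{\left\langle}
\newcommand{\rang}{\right\rangle}
\DeclareMathOperator{\Res}{Res}

\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\newtheorem{cor}[pr]{Corollary}
\newtheorem{tm}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title{Gromov-Witten theory, stable bundles,\\ and targets of higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
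\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}
\subsection{Overview}

\subsubsection{}
Let $X$ be a nonsingular complex projective curve of genus $g\ge 2$.
Stable maps to $X$ and stable vector bundles on $X$ both have compact
moduli spaces with well studied intersection theories. We show here
that the bundles govern the divergence of the generating series of the maps.

Okounkov and Pandharipande \cite{OP1,OP2} expressed the stationary
Gromov-Witten invariants of every curve as sums over partitions.
In genus $0$, the sums obey the Toda equation. In genus $1$, they are
quasimodular forms \cite{BO}. For $g\geq 2$, Section 0.6.5 of \cite{OP1}
leaves open whether closed evaluations exist, and what structure the
theory carries. We address both questions.

\subsubsection{}
For $g\ge 2$, the generating series diverge, so we study their Borel
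transforms. There are three main conclusions.
\begin{enumerate}
\item[(i)] The Borel transforms continue analytically along every ray
from the origin, until the ray meets one of the points
$$
N^{2g-2}\,e^{2\pi\ii\, m/N}\,,\qquad N\ge 1\,,\quad \gcd(m,N)=1\,.
$$
All of these points are singular.
\item[(ii)] The singularity indexed by $(N,m)$ is given exactly by an
integral over the moduli space of stable bundles on $X$ of rank $N$ and
degree $m$. In particular, the one series which counts unramified covers
of $X$ contains the volumes of all these moduli spaces.
\item[(iii)] The nonzero stationary series are algebraically independent
over the field of convergent series. The stationary partition function
satisfies no algebraic differential equation in the descendent variables.
\end{enumerate}
Statement (iii) excludes closed forms of the kind found in genus $0$
and $1$. It is deduced from (ii).

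\subsubsection{}
The nearest singularity, $N=1$, controls the asymptotics in large degree.
These asymptotics were found by M\"uller and Puchta \cite{MP} in their
work on the subgroup growth of surface groups, see also \cite{LS}.
The singularities with $N\ge 2$ make exponentially smaller contributions
which are invisible in that expansion.

For Calabi-Yau threefolds, physicists expect the Borel singularities of
the genus expansion to be labelled by stable objects of the derived
category, see \cite{Mar}. There are proofs for the resolved conifold
\cite{ASTT} and numerical evidence for compact threefolds \cite{DK}.
Large genus results for a point and for $\mathbf{P}^1$ can be found in
\cite{EGGGL,ALR}. Statements (i) and (ii) realize the expected picture
for a compact target and in every rank. We do not know of an earlier
prediction of them.

Hurwitz theory and gauge theory on $X$ were first related by Gross and
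Taylor \cite{GT}, who obtained counts of covers from the $N\to\infty$
expansion of Yang-Mills theory. Our passage goes the other way, from
covers to each finite $N$.

\subsection{Gromov-Witten theory}

\subsubsection{}
Throughout the paper,
$$
s=2g-2\ge 2\,.
$$
For a partition $\la$, let $\la'$ be the transpose, let $\dim\la$ be the
dimension of the associated representation of the symmetric group, and let
$H_\la=|\la|!/\dim\la$ be the product of the hook lengths.

The algebra of shifted symmetric functions,
$\Ls=\C[\pp_1,\pp_2,\dots]$, is the algebra of functions on partitions
freely generated by
$$
\pp_k(\la)=\sum_{i\ge1}\left[(\la_i-i+\tfrac12)^k-(-i+\tfrac12)^k\right]
+(1-2^{-k})\,\zeta(-k)\,.
$$
We set $\deg\pp_k=k$. For $\ff\in\Ls$, define
$$
Z_\ff(q)=\sum_\la \ff(\la)\,H_\la^s\,q^{|\la|}\,.
$$
Let $\omega\in H^2(X)$ be the class of a point. The Gromov-Witten/Hurwitz
correspondence \cite{OP1,OP2} evaluates the disconnected stationary
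invariants:
\begin{equation}\label{gwh}
\sum_{d\ge0} q^d\lang\prod_{i=1}^n\tau_{k_i}(\omega)\rang_d^{\bullet X}
=Z_\ff(q)\,,\qquad \ff=\prod_{i=1}^n\frac{\pp_{k_i+1}}{(k_i+1)!}\,.
\end{equation}
We need nothing else from Gromov-Witten theory. The Hurwitz numbers of $X$
with fixed nontrivial ramification are also generated by series $Z_\ff$.

Call $\ff$ \emph{even} if $\ff(\la')=\ff(\la)$. Since $H_{\la'}=H_\la$,
only the even part of $\ff$ contributes to $Z_\ff$. We have
$\pp_k(\la')=(-1)^{k+1}\pp_k(\la)$. The monomial in \eqref{gwh} is
therefore even if $\sum k_i$ is even, and the series vanishes otherwise.

\subsubsection{}
Define the Borel transform by
$$
\cB\Big(\sum c_d\,q^d\Big)=\sum \frac{c_d}{(d!)^s}\,x^d\,,\qquad
\Phi_\ff=\cB Z_\ff=\sum_\la\frac{\ff(\la)}{(\dim\la)^s}\,x^{|\la|}\,.
$$
The domain genus $h$ in \eqref{gwh} satisfies $2h-2=sd+\sum k_i$. So
$Z_\ff$ is a genus expansion, and $(d!)^s$ is the customary $(2h)!$ up to
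exponential and power factors.

Let $\ga=m/N\in\Q/\Z$ be a \emph{slope}, always written in lowest terms
with $N\ge1$. Set
$$
\xi=e^{2\pi\ii\ga}\,,\qquad x_\ga=N^s\,\xi\,,\qquad
\Omega=\C\setminus\bigcup_{\ga}\ x_\ga\cdot[1,\infty)\,.
$$
The directions of the cuts are dense, but each disc meets only finitely
many cuts. Thus, $\Omega$ is open and star-shaped.

\begin{tm}\label{T1}
For every $\ff\in\Ls$, the series $\Phi_\ff$ converges for $|x|<1$ and
extends to a holomorphic function on $\Omega$.
\end{tm}

For comparison, $s=0$ gives $\Phi_1=\prod(1-x^N)^{-1}$. The points
$x_\ga$ are then the roots of unity of the Hardy-Ramanujan circle method.
In higher genus, they leave the unit circle and form a discrete set.

\subsection{Stable bundles}
Let $M_\ga$ be the moduli space of stable bundles on $X$ of rank $N$ with
a fixed determinant of degree $m$. It is a nonsingular projective variety
of dimension
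$$
D=(g-1)(N^2-1)\,.
$$
Let $\theta\in H^2(M_\ga)$ be the ample generator of the Picard group.
Let $\mathbb{E}$ be the restriction of a universal bundle to
$M_\ga\times\{\mathrm{pt}\}$, and let
$$
\alpha=(\alpha_1,\dots,\alpha_N)\,,\qquad \sum\alpha_i=0\,,
$$
be the Chern roots of $\mathbb{E}\otimes(\det\mathbb{E})^{-1/N}$. If $N=1$,
then $M_\ga$ is a point.

For $z\in\C$, we also write $z$ for the vector $(z,\dots,z)$. A symmetric
function $F$ holomorphic near $z\in\C^N$ defines a cohomology class
$F(z+\alpha/2\pi\ii)$ by Taylor expansion.

\subsection{The GW/bundle correspondence}

\subsubsection{}
Write a partition as $\la=(\la_1,\dots,\la_N,\mu)$, and set
$w_i=\la_i+N-i$ for $i\le N$. For fixed $\mu$, the value $\ff(\la)$ is a
symmetric polynomial $\ff(w;\mu)$ in $w$. The hook formula reads
\begin{equation}\label{rows}
\ff(\la)\,H_\la^s=\frac{F_\mu(w)}{\Delta(w)^s}\,,\qquad
\Delta(w)=\prod_{i<j}(w_i-w_j)\,,
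\end{equation}
where
$$
F_\mu(w)=\ff(w;\mu)\,H_\mu^s\prod_{i=1}^N\Gamma(w_i+1)^s\,R_\mu(w_i)^s\,,
\qquad R_\mu(z)=\prod_{j\ge1}\frac{z+j}{z+j-\mu_j}\,.
$$
The correspondence replaces the first $N$ rows of $\la$ by Chern roots:
$$
\boxed{\ w_i\ \longmapsto\ z+\frac{\alpha_i}{2\pi\ii}\ }
$$
Here $z$ is the mean of the $w_i$. If $|\la|=d$, the mean is
$z(d-|\mu|)$, where
$$
z(d)=\frac dN+\frac{N-1}2\,.
$$
The sum over the rows with weight $\Delta^{-s}$ is replaced by an integral
over $M_\ga$. Precisely, for small $\ep>0$, define
\begin{equation}\label{defA}
A_\ga(d)=\frac{2\,(2\pi)^{(g-1)N(N-1)}}{N^{g+1}}
\sum_{|\mu|\le\ep d}\xi^{|\mu|-d}\int_{M_\ga}e^{\theta/N}\,
F_\mu\Big(z(d-|\mu|)+\frac{\alpha}{2\pi\ii}\Big)\,.
\end{equation}
Our main result is the following.

\begin{tm}\label{T2}
Let $\ff\in\Ls$ be even, and let $\ga$ be a slope. For all sufficiently
small $\ep>0$, the series $\sum_d A_\ga(d)\,x^d/(d!)^s$ converges for
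$|x|<N^s$, and
$$
\Phi_\ff(x)-\sum_{d\ge0}\frac{A_\ga(d)}{(d!)^s}\,x^d
$$
extends holomorphically to a neighborhood of $x_\ga$.
\end{tm}

\subsubsection{}
The form of the singularity can be read from \eqref{defA}.

\begin{tm}\label{T3}
Let $\ff\in\Ls$ be even of degree $\kappa$.
\begin{enumerate}
\item[(i)] There are functions $\phi_0,\phi_1$, holomorphic at $x_\ga$,
for which
$$
\Phi_\ff(x)=\frac{\phi_0(x)}{(1-x/x_\ga)^{D+\kappa+1}}
+\phi_1(x)\log(1-x/x_\ga)\,.
$$
\item[(ii)] If $\ff$ is the monomial in \eqref{gwh}, then
\begin{equation}\label{lead}
\phi_0(x_\ga)=\frac{2\,(D+\kappa)!}{N^{2g}\,\prod N^{k_i}(k_i+1)!}\,
\int_{M_\ga}e^{2\pi\theta/N^2}\ >0\,.
\end{equation}
\item[(iii)] For every homogeneous symmetric polynomial $P$ of degree
$j\le D$, there are an explicit even $\ff$, an integer $a$, and a constant
$c\neq0$ for which
$$
\lim_{x\to x_\ga}(1-x/x_\ga)^a\,\Phi_\ff(x)
=c\int_{M_\ga}P(\alpha)\,\theta^{D-j}\,.
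$$
\end{enumerate}
\end{tm}

For example, let $g=2$ and $\ga=1/2$. Then $M_\ga$ is an intersection of
two quadrics in $\mathbf{P}^5$, so $\int\theta^3=4$. After analytic
continuation along the negative axis,
$$
\sum_\la\frac{x^{|\la|}}{(\dim\la)^2}\ \sim\
\frac{\pi^3}{16}\,\Big(1+\frac x4\Big)^{-4}\,,\qquad x\to-4\,.
$$

\subsubsection{}
Let $\KK\subset\C((q))$ be the field of convergent Laurent series.

\begin{tm}\label{T4}
The series \eqref{gwh}, for all $n\ge0$ and all
$k_1\ge\dots\ge k_n\ge0$ with $\sum k_i$ even, are algebraically
independent over $\KK$.
\end{tm}

\begin{cor}\label{nopde}
The partition function
$$
\tau(t)=\sum_{d\ge0} q^d\lang\exp\Big(\sum_{k\ge0}t_k\,\tau_k(\omega)\Big)
\rang_d^{\bullet X}
$$
satisfies no nonzero algebraic partial differential equation in the
variables $t_k$ with coefficients in $\KK[t_0,t_1,\dots]$.
\end{cor}

\subsection{Plan of the paper}

\subsubsection{}
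In Section \ref{s1}, we write $\Phi_\ff$ as a sum of averages of an
elementary kernel and prove Theorem \ref{T1}. In Section \ref{s2}, the
residue of the kernel is recognized as the sum in Witten's formula for
$M_\ga$ \cite{W}, which yields Theorem \ref{T2}. Witten's formula, in the
form proven by Jeffrey and Kirwan \cite{JK} and Szenes \cite{Sz}, is our
only input from the theory of bundles. Theorem \ref{T3} is proven in
Section \ref{s3}.

\subsubsection{}
Passing to the singularity at $x_\ga$ is a derivation. The principle is
that of \'Ecalle's alien calculus \cite{Ec,MS}, and an elementary version
for the nearest singularity is given by Borinsky \cite{Bor}. We prove the
version we need in Section \ref{s4} and apply it to connected invariants
and to subgroups of $\pi_1(X)$. Theorem \ref{T4} and its Corollary are
proven in Section \ref{s5}.

\subsubsection{}
We do not continue $\Phi_\ff$ along arbitrary paths through the cuts, so
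resurgence in the full sense of \'Ecalle is not claimed. We expect that
strictly semistable and unstable bundles appear in such a continuation.

Below, $C$ denotes a constant which may change from line to line. It may
depend on $g$, $N$, $\ff$, and the neighborhoods and cutoffs chosen, but
never on a partition or on $d$. We often use that $n$ has
$e^{O(\sqrt n)}$ partitions.

\section{The analytic continuation}\label{s1}

\subsection{The kernel}
Let $L_p$ be the set of integer vectors $l=(l_1>\dots>l_p\ge0)$. Its least
element is $\delta=(p-1,\dots,1,0)$. We write $|l|=\sum l_i$ and
$y^l=\prod y_i^{l_i}$. Define
$$
K_p(y)=\sum_{l\in L_p}\frac{y^l}{\Delta(l)^s}\,,\qquad
t_k=y_1\cdots y_k\,,\qquad \DD_i=y_i\frac{\partial}{\partial y_i}\,.
$$

\begin{lm}\label{lK}
We have
$$
K_p(y)=\frac{y^\delta}{1-t_p}\ \widetilde K_p(t_1,\dots,t_{p-1})\,,
$$
where $\widetilde K_p$ is holomorphic on $(\C\setminus[1,\infty))^{p-1}$.
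The Taylor series of $\widetilde K_p$ converges absolutely on the closed
unit polydisc.
\end{lm}

\begin{proof}
Write $l_i=\delta_i+n_i+\dots+n_p$ with all $n_k\ge0$. Then
$y^l=y^\delta\prod t_k^{n_k}$, and
$$
\frac1{l_i-l_j}=\int_0^1u^{j-i-1}\,u^{n_i+\dots+n_{j-1}}\,du\,,\qquad i<j\,.
$$
Multiplying these formulas, we find
$\Delta(l)^{-s}=\int\prod_{k<p}u_k^{n_k}\,d\rho(u)$ for a finite positive
measure $\rho$ on $[0,1]^{p-1}$. Hence,
$$
\widetilde K_p=\int\frac{d\rho(u)}{\prod_{k<p}(1-u_kt_k)}\,.
$$
The last claim follows from $\Delta(l)^s\ge\prod_{k<p}(n_k+1)^2$.
\end{proof}

In particular, every fixed monomial in the operators $\DD_i$ takes $K_p$ to
a function which is $O(|y^\delta|)$, as long as $t_1,\dots,t_p$ stay in a
compact subset of $\C\setminus[1,\infty)$.

\subsection{Reduced partitions}

\subsubsection{}
Let $\la$ be a partition of $d$ with $r$ diagonal boxes. Its Frobenius
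coordinates are
$$
a_i=\la_i-i+\tfrac12\,,\qquad b_i=\la'_i-i+\tfrac12\,,\qquad 1\le i\le r\,,
$$
and $d=\sum(a_i+b_i)$. We will use the classical formula
\begin{equation}\label{frob}
\frac1{\dim\la}=\frac{\prod_i\Gamma(a_i+\frac12)\,\Gamma(b_i+\frac12)}
{\Gamma(d+1)}\ \frac{\prod_{i,j}(a_i+b_j)}{\Delta(a)\,\Delta(b)}\,.
\end{equation}

Fix $N\ge1$. Let $p=\min(N,r)$, and let $a_{r+1}=b_{r+1}=-\frac12$. Define
$l,l'\in L_p$ by
$$
l_i=a_i-a_{p+1}-1\,,\qquad l'_i=b_i-b_{p+1}-1\,.
$$
Call $\la$ \emph{reduced} if $l=l'=\delta$. Replacing $l$ and $l'$ by
$\delta$, while keeping the Frobenius coordinates of index greater than $p$,
takes any $\la$ to a reduced partition $\nu$. We obtain a bijection
$$
\la\ \longleftrightarrow\ (\nu,l,l')\,,\qquad
\nu\text{ reduced}\,,\quad l,l'\in L_{p(\nu)}\,,
$$
under which
$$
d=d_\nu+|l|+|l'|\,,\qquad d_\nu=|\nu|-p(p-1)\,.
$$

\subsubsection{}
The following bound is a case of a result of Giambruno and Mishchenko
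\cite{GM}. We include a short proof.

\begin{lm}\label{ldim}
Reduced partitions of $n$ satisfy
$$
\dim\nu\ge(N+1)^n\,e^{-O(\sqrt n\,\log n)}\,.
$$
\end{lm}

\begin{proof}
The reduced partitions with $r\le N$ are the finitely many squares of side
at most $N$. In all others, the first $N+1$ rows are equal, and so are the
first $N+1$ columns. We may thus assume $\nu_1,\nu_1'\le n/(N+1)$ and $n$
large. Let
$$
h=\frac{n}{e(N+1)}\,,\qquad I=\lceil 2e(N+1)\rceil\,,\qquad
J=\lceil\sqrt n\,\rceil\,.
$$

A box $(i,j)$ with $i,j>I$ has hook length at most $2n/I\le h$. If row
$i\le I$ has $k$ boxes with $j>J$, their legs are shorter than $J$. The
product of their hook lengths is then at most
$$
k!\,\binom{k+J}{J}\le en\,(k/e)^k\,(2n)^J\le en\,(2n)^J\,h^k\,.
$$
The same holds for the columns $j\le I$. At most $2IJ$ boxes remain, each of
hook length at most $n$. So $H_\nu\le h^n\,e^{O(\sqrt n\log n)}$, and the
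Lemma follows from $n!\ge(n/e)^n$.
\end{proof}

\subsection{The integral formula}
Let $\Sigma$ be the set of $(y,y')\in\R_{>0}^p\times\R_{>0}^p$ satisfying
$$
\sum y_i^{1/s}+\sum (y'_i)^{1/s}\le1\,.
$$
By the inequality of arithmetic and geometric means,
\begin{equation}\label{amgm}
y_1\cdots y_k\le k^{-sk}\,,\qquad y'_1\cdots y'_k\le k^{-sk}
\qquad\text{on }\Sigma\,.
\end{equation}
The radii $|x_\ga|=N^s$ come from this inequality.

\begin{pr}\label{pint}
For each reduced $\nu$, there are a finite positive measure $\beta_\nu$ on
$\Sigma$ and a polynomial $Q_\nu(l,l')$ for which
\begin{equation}\label{mom}
\frac{\ff(\la)}{(\dim\la)^s}=\frac{Q_\nu(l,l')}{\Delta(l)^s\,\Delta(l')^s}
\int_\Sigma y^l\,(y')^{l'}\,d\beta_\nu\,.
\end{equation}
Both are symmetric in each of their two sets of variables. The degree of
$Q_\nu$ is at most $C$, its coefficients are bounded by $C(1+|\nu|)^C$, and
\begin{equation}\label{mass}
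\int_\Sigma y^\delta\,(y')^\delta\,d\beta_\nu\le\frac{C}{(\dim\nu)^s}\,.
\end{equation}
If $\dim\la$ is defined by \eqref{frob}, then \eqref{mom} holds for all
complex $l$ with $\Re\, l_i>-1$.
\end{pr}

\begin{proof}
Let $d_0=\sum_{j>p}(a_j+b_j)$, and let
$$
P_\nu(l,l')=(d+1)\cdots(d+p)\prod_{i,j\le p}(a_i+b_j)\,.
$$
By \eqref{frob}, the quotient $\Delta(l)\Delta(l')/(P_\nu\dim\la)$ is a
positive constant, depending only on $\nu$, times
$$
\frac{\Gamma(d_0+1)\prod_{i\le p}\Gamma(a_i+\frac12)\Gamma(b_i+\frac12)}
{\Gamma(d+p+1)}\ \prod_{i\le p<j\le r}
\frac{a_i+b_j}{a_i-a_j}\cdot\frac{b_i+a_j}{b_i-b_j}\,.
$$
The first factor is Dirichlet's integral,
$$
\int\prod_{i\le p}y_i^{a_i-\frac12}(y'_i)^{b_i-\frac12}\,
\Big(1-\sum y_i-\sum y_i'\Big)^{d_0}\,dy\,dy'\,,
$$
over the simplex $\sum y_i+\sum y'_i\le1$. Each remaining factor is the
moment of order $l_i$ or $l'_i$ of a positive measure on $(0,1]$ which does
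not depend on $i$:
$$
\frac{a_i+b_j}{a_i-a_j}=1+(a_j+b_j)\int_0^1u^{l_i}\,u^{a_{p+1}-a_j}\,du\,.
$$

Multiplication of moments corresponds to multiplicative convolution of
measures. The quotient is therefore the $(l,l')$-moment of a symmetric
positive measure on the simplex. Let $\beta_\nu$ be the $s$-th convolution
power of this measure. The coordinatewise geometric mean of $s$ points of
the simplex lies in the simplex, so $\beta_\nu$ is carried by $\Sigma$.

Formula \eqref{mom} holds with $Q_\nu=P_\nu^s\,\ff(\la)$. The claims about
$Q_\nu$ follow from
$\pp_k=\sum a_i^k-\sum(-b_i)^k+\mathrm{const}$. Finally, \eqref{mass} is
obtained by setting $\ff=1$ and $l=l'=\delta$, since
$P_\nu(\delta,\delta)\ge1$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
The coefficients of $\Phi_\ff$ grow subexponentially, so the series converges
for $|x|<1$. There, summing \eqref{mom} over $l$ and $l'$ gives
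\begin{equation}\label{main}
\Phi_\ff(x)=\sum_{\nu\ \mathrm{reduced}}x^{d_\nu}\int_\Sigma
Q_\nu(\DD,\DD')\big[K_p(xy)\,K_p(xy')\big]\,d\beta_\nu\,.
\end{equation}

A point $x$ lies in $\Omega$ if and only if $x^k\notin[k^{sk},\infty)$ for
all $k\ge1$. Let $x$ vary in a compact subset of $\Omega$. By \eqref{amgm},
the products $x^ky_1\cdots y_k$ and $x^ky'_1\cdots y'_k$ stay in a compact
subset of $\C\setminus[1,\infty)$. By Lemma \ref{lK} and \eqref{mass}, the
term of \eqref{main} indexed by $\nu$ is holomorphic and bounded by
\begin{equation}\label{bound}
C(1+|\nu|)^C\,\frac{|x|^{|\nu|}}{(\dim\nu)^s}\,.
\end{equation}
By Lemma \ref{ldim}, the sum \eqref{main} converges locally uniformly on the
star-shaped domain $\Omega\cap\{|x|<(N+1)^s\}$. As $N$ is arbitrary,
Theorem \ref{T1} follows. \qed

\section{The correspondence}\label{s2}

Fix a slope $\ga=m/N$. The integer $N$ of Section \ref{s1} is now taken to be
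the rank.

\subsection{Witten's formula}
For $v\in(\ii\R)^N$ with $\sum v_i=0$, consider the absolutely convergent
series
$$
W(v)=\sum_{l}\frac{\xi^{|l|}\,e^{\langle l,v\rangle}}{\Delta(l)^s}\,.
$$
The sum is over the classes $l\in\Z^N/\Z(1,\dots,1)$ with $\Delta(l)\ne0$,
which are the regular weights of $SU(N)$.

\begin{pr}[\cite{W,Sz,JK}]\label{pW}
Near $v=0$, the function $W$ agrees with a polynomial. Extend the polynomial
to $\C^N$ by invariance under translation along $(1,\dots,1)$, and denote it
again by $W$. For every symmetric function $F$ holomorphic near $z\in\C^N$,
\begin{multline}\label{witten}
\big[W(\partial)F\big](z)=\\
(-1)^{N-1}\,\frac{N!}{N^g}\,(2\pi)^{(g-1)N(N-1)}
\int_{M_\ga}e^{\theta/N}\,F\Big(z+\frac{\alpha}{2\pi\ii}\Big)\,.
\end{multline}
\end{pr}

We recall how this form of the result follows from \cite{JK}. The case $N=1$
is trivial. On the hyperplane $\sum u_i=0$, use the coordinates
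$Y_j=u_j-u_{j+1}$. Let $h(u)$ be a rational function, with poles only on
$\Delta(u)=0$, times an exponential $e^{-\sum c_jY_j}$ with real $c_j$. Let
$[[h]]$ be obtained by reducing each $c_j$ modulo $\Z$ to $[0,1)$. Define
$$
\mathsf{R}(h)=\Res_{Y_1=0}\cdots\Res_{Y_{N-1}=0}\,
\frac{\sum_{\varpi\in S(N-1)}[[\varpi h]]}{\prod_j(e^{-Y_j}-1)}\,.
$$
Let $c=\ga\cdot(1,\dots,1,1-N)$. Szenes' summation formula
\cite[Section 2]{JK} gives
$$
W(v)=(2\pi\ii)^{(g-1)N(N-1)}\
\mathsf{R}\left(\frac{e^{-\langle c+v/2\pi\ii,\,u\rangle}}{\Delta(u)^s}\right).
$$
The theorem of Jeffrey and Kirwan \cite[Section 8]{JK}, whose class $f_2$ is
$\theta/N$, states for every symmetric polynomial $P$ that\footnote{The sign
of $\alpha$ depends on conventions, and is reversed by passing to the dual of
$\mathbb{E}$. It matters below only that the same sign is used in
\eqref{defA} and \eqref{witten}.}
$$
\int_{M_\ga}P(\alpha)\,e^{\theta/N}=(-1)^{N-1+(g-1)\binom N2}\,\frac{N^g}{N!}\
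\mathsf{R}\left(\frac{P(-u)\,e^{-\langle c,u\rangle}}{\Delta(u)^s}\right).
$$
The coefficient of $Y_j$ in $\langle c,u\rangle$ is $jm/N$, which is not an
integer. So the integers subtracted by $[[\ ]]$ are constant for small $v$,
and $W$ is a polynomial there. Applying $P(\partial_v)$ at $v=0$ yields
\eqref{witten} for $F(z+u)=P(u)$, hence in general.

\subsection{The pole of the kernel}
Let $K^{\mathrm{sym}}(y)=\sum_{\varpi\in S(N)}K_N(\varpi y)$. Near the point
$(\xi,\dots,\xi)$, write $y_i=\xi e^{v_i}$ and
$\overline v=\frac1N\sum v_i$.

\begin{lm}\label{lpole}
The difference
$$
K^{\mathrm{sym}}(\xi e^v)-\frac{W(v)}{N\,(1-e^{\overline v})}
$$
is holomorphic near $v=0$.
\end{lm}

\begin{proof}
For $0<k<N$, we have $\xi^k\notin[1,\infty)$. By Lemma \ref{lK}, the function
$(1-e^{N\overline v})K^{\mathrm{sym}}$ is holomorphic near $v=0$. For
imaginary $v$, it is given by the convergent series $\sum y^l/\Delta(l)^s$
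over the vectors $l$ with distinct entries and minimum $0$. Here we use that
$s$ is even. If also $\overline v=0$, the series is $W(v)$. By analytic
continuation, the function equals the polynomial $W$ on the complex
hyperplane $\overline v=0$ near the origin. The simple poles of the two terms
along this hyperplane therefore cancel.
\end{proof}

\subsection{Localization}

\subsubsection{}
We begin the proof of Theorem \ref{T2}. Fix $\varrho$ with
$N^s<\varrho<(N+1)^s$.

For $p=N$, let $\overline y=(y_1\cdots y_N)^{1/N}$. On the closure of
$\Sigma$, the maximum $N^{-s}$ of $\overline y$ is attained only at
$y_i=N^{-s}$, $y'=0$. The sets
$$
U=\{\,\overline y>(1-\eta)N^{-s}\,\}\subset\Sigma
$$
shrink to this point as $\eta\to0$. Define $U'$ in the same way using $y'$.
Choose $\eta>0$, and then a closed disc $V$ about $x_\ga$, so small that:
\begin{enumerate}
\item[(i)] $U\cap U'=\emptyset$, and $y_i'\le(N+1)^{-s}$ on $U$,
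\item[(ii)] for $x\in V$ and $(y,y')\in U$, the point $xy=\xi e^v$ lies in a
fixed compact subset of the neighborhood given by Lemma \ref{lpole},
\item[(iii)] for $x\in V$, we have $|x|<\varrho$,
$\,(1-\eta)|x|<N^s$, and $x^k\notin[0,\infty)$ for $0<k<N$.
\end{enumerate}
We work on $V\cap\{|x|<N^s\}$, where \eqref{main} is valid, and write
$\equiv$ for equality modulo functions holomorphic in the interior of $V$.

By (iii), the finitely many terms of \eqref{main} with $p<N$ are $\equiv0$.
For $p=N$, the integrals over $\Sigma\setminus(U\cup U')$ are holomorphic on
$V$ and obey \eqref{bound}, again by (iii). So their sum is $\equiv0$. Since
$\ff$ is even, transposition of $\nu$ exchanges the contributions of $U$ and
$U'$.

In the integral over $U$, symmetry lets us replace $K_N(xy)$ by
$K^{\mathrm{sym}}(xy)/N!$. We may then replace $K^{\mathrm{sym}}$ by the polar
term of Lemma \ref{lpole}. Indeed, $y^\delta$ is bounded below on $U$, so the
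error is holomorphic on $V$ and obeys \eqref{bound}.

\subsubsection{}
For $|x|<N^s$, we have $|e^{\overline v}|=|x|\,\overline y<1$. The polar term
has the expansion
$$
\frac{W(v)}{N(1-e^{\overline v})}=\frac1N\sum_{j\ge0}
\Big[W(\partial_l)\,e^{\langle l,v\rangle}\Big]_{l=j/N}\,,\qquad
e^{\langle l,v\rangle}=(x/\xi)^{|l|}\,y^l\,.
$$
The operator $\DD_i=\partial/\partial v_i$ multiplies
$e^{\langle l,v\rangle}$ by $l_i$. The operator $W(\partial_l)$ commutes with
functions of $|l|$. By (i) and (iii), we may also expand $K_N(xy')$ in its
power series. The result is
\begin{equation}\label{loc}
\Phi_\ff(x)\equiv2\sum_{\nu,\,l',\,j}T_U(\nu,l',j)\,x^d\,,\qquad
d=d_\nu+|l'|+j\,.
\end{equation}
The sum is over reduced $\nu$ with $p=N$, all $l'\in L_N$, and all $j\ge0$.
For a subset $S\subset\Sigma$, we have written
$$
T_S=\frac{\xi^{-j}}{N\cdot N!\ \Delta(l')^s}
\left[W(\partial_l)\Big(Q_\nu(l,l')\int_Sy^l(y')^{l'}d\beta_\nu\Big)
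\right]_{l=j/N}.
$$

On $U$, the functions $\log y_i$ and $y^{-\delta}$ are bounded. From (i),
\eqref{mass}, and Lemma \ref{ldim}, we obtain
\begin{equation}\label{TU}
|T_U|\le C(1+d)^C\,\frac{N^{-sj}\,(N+1)^{-s|l'|}}{(\dim\nu)^s}
\le C(1+d)^C\,N^{-sj}\,\varrho^{-(d-j)}\,.
\end{equation}
In particular, \eqref{loc} converges absolutely for $|x|<N^s$.

\subsection{Proof of Theorem \ref{T2}}

\subsubsection{}
A partition $\la=(\la_1,\dots,\la_N,\mu)$ has $p=N$ if and only if
$\la_N\ge N$. The pair $(\nu,l')$ records all Frobenius coordinates of $\la$
except $a_1,\dots,a_N$. This is the same data as $\mu$, so the pairs
$(\nu,l')$ in \eqref{loc} correspond bijectively to all partitions $\mu$. We
have $l_i=w_i-\max(\mu_1,N)$. The point $l=j/N$ thus becomes $w=z(d-|\mu|)$,
and
$$
d-j=|\mu|+N\max(\mu_1,N)-\binom N2\,.
$$
Since $\xi$ is a primitive $N$-th root of unity, we deduce
\begin{equation}\label{dj}
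\xi^{-j}=(-1)^{N-1}\,\xi^{|\mu|-d}\,,\qquad
|\mu|\le d-j\le(N+1)|\mu|+N^2\,.
\end{equation}

Formulas \eqref{rows} and \eqref{frob} both express $\Delta(w)^sH_\la^s$ as
$\prod\Gamma(w_i+1)^s$ times a rational function of $w$. The two rational
functions agree on a Zariski dense set, so they are equal. By \eqref{mom},
$$
T_\Sigma=\frac{\xi^{-j}}{N\cdot N!\ (d!)^s}\,
\big[W(\partial)F_\mu\big]\big(z(d-|\mu|)\big)\,.
$$
Let $\ep<1/(N+1)$, and let $d$ be large. By \eqref{dj}, each $\mu$ with
$|\mu|\le\ep d$ occurs once in degree $d$ of \eqref{loc}, with $j\ge N^2$.
Proposition \ref{pW} now gives
\begin{equation}\label{TS}
2\sum_{|\mu|\le\ep d}T_\Sigma=\frac{A_\ga(d)}{(d!)^s}\,.
\end{equation}

\subsubsection{}
It remains to compare \eqref{TS} with the coefficient of $x^d$ in \eqref{loc}.
There are two errors, each a sum of $e^{O(\sqrt d)}$ terms.

The first consists of the terms $T_U$ with $|\mu|>\ep d$. By \eqref{TU} and
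\eqref{dj}, each is bounded by
$$
C(1+d)^C\,N^{-sd}\,(N^s/\varrho)^{\ep d}\,.
$$

The second consists of the terms $T_{\Sigma\setminus U}$ with $|\mu|\le\ep d$.
The derivatives in $l$ produce monomials of bounded degree in the $\log y_i$.
Such a monomial times $\overline y^{\,N^2}=(y_1\cdots y_N)^N$ is
$O(y^\delta)$. Also, $(y')^{l'}\le(y')^\delta$. By \eqref{mass} and
\eqref{dj},
$$
|T_{\Sigma\setminus U}|\le C(1+d)^C\big((1-\eta)N^{-s}\big)^{j}
\le C(1+d)^C\big((1-\eta)N^{-s}\big)^{(1-(N+1)\ep)d}\,.
$$

If $\ep$ is small enough in terms of $\eta$, both errors are
$O(\varrho_1^{-d})$ for some $\varrho_1>N^s$. Their generating series is then
holomorphic on a disc containing $x_\ga$. Theorem \ref{T2} is proven. \qed

\section{The singularities}\label{s3}

\subsection{The symbol}

\subsubsection{}
A sequence $c(d)$ has the \emph{Gevrey expansion}
$d^a\sum_{j\ge0}c_jd^{-j}$ if
$$
\Big|d^{-a}c(d)-\sum_{j<J}c_jd^{-j}\Big|\le C^{J+1}J!\,d^{-J}
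$$
for all $J\ge0$ and all $d\ge C$. We use the following standard facts, see
\cite{MS}. Such expansions may be added, multiplied, and shifted in $d$. They
may be exponentiated if $a\le 0$. Stirling's series and its derivatives are
Gevrey expansions. A sequence with Gevrey expansion $0$ is exponentially small.

For $u\in\C^N$ with $\sum u_i=0$, let
$$
G(d;u)=N^{sd}\ \frac{\prod_i\Gamma(z(d)+u_i+1)^s}{\Gamma(d+1)^s}\,.
$$
Stirling's formula gives
$$
G(d;u)\sim(2\pi)^{(g-1)(N-1)}\,N^{-(g-1)N^2}\,d^D\,E(d;u)\,,
$$
which is a Gevrey expansion for each Taylor coefficient in $u$. In terms of
Bernoulli polynomials,
\begin{equation}\label{E}
\log E=s\sum_{j\ge1}\frac{(-1)^{j+1}}{j(j+1)\,d^j}
\Big(N^j\sum_iB_{j+1}\big(\tfrac{N+1}2+u_i\big)-B_{j+1}(1)\Big)\,.
\end{equation}

\subsubsection{}
Let $q$ act on the space $\C((1/d))$ of formal Laurent series by
\begin{equation}\label{qact}
(q\cdot\sigma)(d)=x_\ga\,d^{-s}\,\sigma(d-1)\,.
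\end{equation}
The operator is invertible and lowers the degree by exactly $s$. It makes
$\C((1/d))$ a vector space over $\C((q))$ with basis $1,d,\dots,d^{s-1}$. The
action depends on $\ga$.

For $\ff\in\Ls$ and a parameter $T$, define
\begin{equation}\label{symb}
\sigma^T_\ga(\ff)=\sum_\mu H_\mu^s\,q^{|\mu|}\cdot
\Big[d^D\!\int_{M_\ga}\!e^{\theta/N}E(d;u)\,\ff(z+u;\mu)
\prod_iR_\mu(z+u_i)^s\Big],
\end{equation}
where $z=z(d)$ and $u=T\alpha$. If $\deg\ff=\kappa$, the term indexed by $\mu$
is $O(d^{D+\kappa-s|\mu|})$. The sum is therefore well defined.

\begin{pr}\label{psymb}
For small $\ep$, the sequence $x_\ga^d\,A_\ga(d)/(d!)^s$ has the Gevrey
expansion
$$
\sigma_\ga(\ff)=2\,(2\pi)^D\,N^{-2g-D}\ \sigma_\ga^{1/2\pi\ii}(\ff)\,.
$$
\end{pr}

\begin{proof}
For a single $\mu$, the expansion follows from the formula for $G$ and
\eqref{qact}. We must control the sum.

Write $n=|\mu|=n_0+Nh$ with $0\le n_0<N$, and let $z=z(d-n)$. Then
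$$
x_\ga^d\,\xi^{n-d}\,\frac{F_\mu(z+u)}{(d!)^s}=G(d-n_0;u)\ r_\mu(d;u)\,,
$$
where $r_\mu$ is the rational function
$$
r_\mu=\xi^n\,\ff(z+u;\mu)\left(\frac{H_\mu\,\prod_iR_\mu(z+u_i)}
{\prod_{k=0}^{n_0-1}\frac{d-k}N\ \prod_i\prod_{k=1}^h(z+u_i+k)}\right)^{\!s}.
$$
Take $|u_i|\le1$ and complex $d$ with $|d|\ge C_0(n+1)$, where $C_0\ge8N$ is
large. Each of the $n$ factors in the denominator has modulus at least
$|d|/2N$. Moreover, $H_\mu\le n^n$,
$\,|R_\mu(z+u_i)|\le e^{2Nn/|d|}$, and $|\ff(z+u;\mu)|\le C|d|^\kappa$. Hence,
$$
|d^{-\kappa}r_\mu|\le C\,(2Nn/|d|)^{sn}\le C\,4^{-sn}\,.
$$
By Cauchy's estimate,
$$
d^{-\kappa}r_\mu=\sum_{j\ge sn}r_{\mu,j}(u)\,d^{-j}\,,\qquad
|r_{\mu,j}|\le C\,4^{-sn}\,\big(C_0(n+1)\big)^j\,.
$$

Let $\ep\le1/4C_0$ and $d\ge4C_0$. If $n\le\ep d$, the terms with $j\ge J$
have sum at most
$$
2C\,4^{-sn}\,\big(C_0(n+1)/d\big)^J.
$$
If $n>\ep d$, the terms with $j<J$ have sum at most
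$$
JC\,4^{-sn}\,\big(C_0(n+1)/\ep d\big)^J.
$$
Finally,
$$
\sum_\mu4^{-s|\mu|}\,(|\mu|+1)^J\le J!\sum_n2^n\,16^{-n}\,e^{n+1}\le C\,J!\,.
$$
So, for each $n_0$, the sum of the $r_\mu$ over $|\mu|\le\ep d$ has a Gevrey
expansion, uniformly in $u$, equal to the formal sum over all $\mu$. The same
then holds for each Taylor coefficient in $u$. Only finitely many of these
enter the integral over $M_\ga$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

\subsubsection{}
Write $\sigma_\ga(\ff)=\sigma_+(d)+\sum_{j\ge1}c_jd^{-j}$, where $\sigma_+$ is
a polynomial of degree at most $D+\kappa$. The series
$h(t)=\sum c_jt^{j-1}/(j-1)!$ converges near $0$. For small $t_0>0$, the
sequence
$$
\sigma_+(d)+\int_0^{t_0}e^{-dt}\,h(t)\,dt
$$
has Gevrey expansion $\sigma_\ga(\ff)$. By Proposition \ref{psymb}, it differs
from $x_\ga^dA_\ga(d)/(d!)^s$ by an exponentially small sequence. With
$y=x/x_\ga$, Theorem \ref{T2} gives
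$$
\Phi_\ff\equiv\sum_{d\ge0}\sigma_+(d)\,y^d+
\int_0^{t_0}\frac{h(t)\,dt}{1-ye^{-t}}
$$
modulo functions holomorphic at $y=1$. The first term is rational, and the
second is $\equiv-h(\log y)\log(1-y)$. Part (i) follows. We also see that if
$\sigma_\ga(\ff)=c\,d^a+O(d^{a-1})$ with $a\ge0$, then
\begin{equation}\label{lim}
\lim_{y\to1}\,(1-y)^{a+1}\,\Phi_\ff=a!\,c\,.
\end{equation}

Only $\mu=\emptyset$ contributes to the coefficient of $d^{D+\kappa}$ in
\eqref{symb}. Since $E=1+O(1/d)$ and
$\pp_{k+1}(z+u;\emptyset)=N^{-k}d^{k+1}+O(d^k)$, we obtain \eqref{lead}. The
integral is positive because $\theta$ is ample. Part (ii) is proven.

\subsubsection{}
For part (iii), fix an integer $K>N$. For $2\le k\le N$, define
$$
\mathbf{c}_k=N\Big(-\frac{\pp_K}N\Big)^k+\sum_{i=1}^k\binom ki\,\pp_{iK}\,
\Big(-\frac{\pp_K}N\Big)^{k-i}\in\Ls\,.
$$
Up to a constant depending on $\mu$, the value $\pp_{iK}(z+u;\mu)$ is the
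$i$-th power sum of the $N$ numbers $(z+u_a-N+\frac12)^K$. Without the
constants, $\mathbf{c}_k$ would be the $k$-th power sum of the deviations of
these numbers from their mean. The constants contribute $O(z^{K(k-1)})$, and
$K(k-1)<k(K-1)$. So, for each $\mu$,
$$
\mathbf{c}_k(z+u;\mu)=(Kz^{K-1})^k\Big(\sum_au_a^k+O(1/z)\Big)\,.
$$
On the hyperplane $\sum u_a=0$, write $P$ in terms of the power sums of degrees
$2,\dots,N$. Substituting the $\mathbf{c}_k$ yields $\hh\in\Ls$ of degree at
most $Kj$ with
$$
\hh(z+u;\mu)=(Kz^{K-1})^j\big(P(u)+O(1/z)\big)\,.
$$
Let $\hh'(\la)=\hh(\la')$, and consider the even function
$$
\ff=\hh\,\Big(\frac{\pp_1^2+N\pp_2}2\Big)^{j+1}
+\hh'\,\Big(\frac{\pp_1^2-N\pp_2}2\Big)^{j+1}.
$$
At $(z+u;\mu)$, the two parentheses equal $N^2z^2+O(z)$ and $O(z)$. The second
summand thus has lower degree in $z$ than the first. By \eqref{symb},
$\sigma_\ga(\ff)$ is an explicit nonzero multiple of
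$$
d^{D+(K+1)j+2}\Big(\int_{M_\ga}P(\alpha)\,e^{\theta/N}+O(1/d)\Big)\,.
$$
Now apply \eqref{lim}. \qed

\section{The connected theory}\label{s4}

\subsection{Products}
Let $\cA\subset\C[[q]]$ be the space of series whose Borel transforms converge
near $0$ and extend holomorphically to $\Omega$. Let
$\vartheta=x\,\partial/\partial x$.

Let $Y_1,\dots,Y_n\in\cA$ have zero constant terms, and set
$\psi_i=x^{-1}\vartheta^s\cB Y_i$. Then
\begin{equation}\label{conv}
\vartheta^s\cB(Y_1\cdots Y_n)=x^n\int\prod_{i=1}^n
\psi_i\big(x\,u_{i,1}\cdots u_{i,s}\big)\,du\,.
\end{equation}
The integral is over the product of the $s$ simplices
$\{u_{i,k}\ge0,\ \sum_iu_{i,k}=1\}$, each of volume $1/(n-1)!$. For monomials
$Y_i$, the formula is Dirichlet's integral, and the general case follows by
linearity.

On a compact star-shaped subset of $\Omega$, the right side of \eqref{conv}
for $Y^n$ is bounded by $C^n/(n-1)!^s$. Hence, $\cA$ is a ring, and every
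element with nonzero constant term is invertible in $\cA$.

\subsection{The Leibniz rule}

\subsubsection{}
Fix $\ga$. For $Z\in\cA$ and $0\le t<1$, let $\varphi_Z(t)=\cB Z(x_\ga t)$.
Call $Z$ \emph{$J$-smooth} if $\vartheta^j\varphi_Z$ is bounded on $[0,1)$ for
all $j\le J$.

We say $Z$ has \emph{symbol} $\sigma\in\C((1/d))$ if, for each $J$, the series
$$
Z-\sum_{d\ge1}\widetilde\sigma(d)\,x_\ga^{-d}\,(d!)^s\,q^d
$$
is $J$-smooth for all sufficiently long finite truncations $\widetilde\sigma$
of $\sigma$. The following properties are immediate from the behavior of
$\sum_dd^at^d$ at $t=1$.
\begin{enumerate}
\item[(i)] The symbol is unique. We denote it by $\sigma_\ga(Z)$.
\item[(ii)] If $\sigma_\ga(Z)=O(d^a)$ with $a\ge0$, then
$\vartheta^j\varphi_Z=O((1-t)^{-a-j-1})$. If $\sigma_\ga(Z)=O(d^{-J-2})$, then
$Z$ is $J$-smooth.
\item[(iii)] If $Z-Z_J$ is $J$-smooth for each $J$, and
$\sigma_\ga(Z_J)\to\sigma$ formally, then $Z$ has symbol $\sigma$.
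\end{enumerate}
A convergent series has an entire Borel transform, hence symbol $0$. By
Theorem \ref{T2} and Proposition \ref{psymb},
$$
\sigma_\ga(Z_\ff)=\sigma_\ga(\ff)\qquad\text{for even }\ff\,.
$$

\begin{pr}\label{pLeib}
If $Z$ and $Z'$ have symbols, then so does $ZZ'$, and
$$
\sigma_\ga(ZZ')=Z\cdot\sigma_\ga(Z')+Z'\cdot\sigma_\ga(Z)
$$
for the action \eqref{qact}. If also $Z(0)\ne0$, then $1/Z$ has a symbol.
\end{pr}

\begin{proof}
We make two observations. First,
$\vartheta^s\varphi_{qZ}=x_\ga t\,\varphi_Z$. So multiplication by $q$
preserves $J$-smoothness and acts on symbols by \eqref{qact}.

Second, suppose $Y_1,Y_2\in\cA$ are divisible by $q^{L+1}$ and satisfy
$$
\vartheta^j\varphi_{Y_i}=O\big((1-t)^{-L}\big)\,,\qquad j\le J+s\,.
$$
Then $Y_1Y_2$ is $J$-smooth. Indeed, $\vartheta^j\psi_i(x_\ga t)$ is
$O(t^L(1-t)^{-L})$ for $j\le J$. The two arguments $x_\ga t_1$ and $x_\ga t_2$
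in \eqref{conv} satisfy $t_1+t_2\le1$, so $t_1t_2\le(1-t_1)(1-t_2)$. The
integrand and its first $J$ derivatives $\vartheta^j$ are therefore bounded.

Let $P$ and $P'$ be the Taylor polynomials of degree $L$ of $Z$ and $Z'$. Then
$$
ZZ'=PZ'+P'Z-PP'+(Z-P)(Z'-P')\,.
$$
By the first observation, the first three terms together have symbol
$P\cdot\sigma_\ga(Z')+P'\cdot\sigma_\ga(Z)$. By (ii) and the second
observation, the last term is $J$-smooth for large $L$. The Leibniz rule
follows from (iii).

For the inverse, we may assume $Z=1-Y$ with $Y(0)=0$. The symbol of $Y^L$ is
$LY^{L-1}\cdot\sigma_\ga(Y)$, so $Y^L$ is $(J+2s)$-smooth for large $L$. By
\eqref{conv}, the series $S=\sum_{n\ge1}Y^{nL}$ is $(J+s)$-smooth. We have
$$
1/Z=Z_L+Z_LS\,,\qquad Z_L=1+Y+\dots+Y^{L-1}\,.
$$
The symbols of the $Z_L$ converge and have bounded degree. Split $Z_L$ into a
polynomial and a multiple of $q^L$. The two observations show that $Z_LS$ is
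$J$-smooth for large $L$, and (iii) applies.
\end{proof}

\subsection{Connected invariants and subgroups}

\begin{pr}
Let $n\ge1$, let $\sum k_i$ be even, and let $\kappa=\sum(k_i+1)$. The Borel
transform $\Phi^\circ$ of the connected series
$$
\sum_dq^d\lang\prod_{i=1}^n\tau_{k_i}(\omega)\rang^{\circ X}_d
$$
is holomorphic on $\Omega$. The radial limit of
$(1-x/x_\ga)^{D+\kappa+1}\,\Phi^\circ$ at $x_\ga$ is given by \eqref{lead}.
\end{pr}

\begin{proof}
The connected series is $Z_\ff/Z_1$ plus a polynomial in quotients
$Z_\hh/Z_1$ with $\deg\hh<\kappa$. It thus lies in $\cA$. Since $Z_1=1+O(q)$,
Proposition \ref{pLeib} shows that its symbol is
$\sigma_\ga(\ff)+O(d^{D+\kappa-1})$.
\end{proof}

Let $\mathsf{a}_d$ be the number of subgroups of index $d$ in $\pi_1(X)$. By
Mednykh's formula \cite{Me}, $\sum\mathsf{a}_dq^d=q\frac{d}{dq}\log Z_1$. Up
to a constant, this is the connected series of $\tau_0(\omega)$. So, for every
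slope $\ga$,
$$
\sum_{d\ge1}\frac{\mathsf{a}_d}{(d!)^s}\,x^d\ \sim\
\frac{2(D+1)}{N^{2g}}\,\Big(\frac{2\pi}{N^2}\Big)^D\,
\frac{\int_{M_\ga}\theta^D}{(1-x/x_\ga)^{D+2}}
$$
as the left side is continued radially to $x_\ga$.

\section{Algebraic independence}\label{s5}

\subsection{Independence of the symbols}
Let $\ff_1,\dots,\ff_r$ be distinct monomials in the $\pp_k$. We consider their
symbols for all slopes at once, as vectors in the $\C((q))$-vector space
$\prod_\ga\C((1/d))$. We start with $T=0$, where only the volume of $M_\ga$
enters \eqref{symb}.

\begin{lm}\label{lind}
The vectors $(\sigma^0_\ga(\ff_i))_\ga$ are linearly independent over
$\C((q))$.
\end{lm}

\begin{proof}
Consider a relation with coefficients $c_i\in\C[[q]]$, and write
$$
\sum_ic_i(q)\,\ff_i=\sum_{j\ge0}q^j\,\hh_j\,.
$$
The $\hh_j\in\Ls$ have degree at most $\kappa=\max\deg\ff_i$. We must show they
vanish.

Write $\hh(N,z;\mu)$ for the value of $\hh(w;\mu)$ at $w=(z,\dots,z)\in\C^N$.
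We have
\begin{multline*}
\pp_k(N,z;\mu)=\pp_k(\emptyset)+N(z-N+\tfrac12)^k-\sum_{i=1}^N(-i+\tfrac12)^k\\
+\sum_{j\ge1}\left[(\mu_j-N-j+\tfrac12)^k-(-N-j+\tfrac12)^k\right].
\end{multline*}
So $\hh(N,z;\mu)$ is a polynomial in $N$ and $z$, and
\begin{equation}\label{N0}
\hh(0,z;\mu)=\hh(\mu)\,.
\end{equation}
Define
$$
\Psi_n(N,z)=\sum_{|\mu|\le n}H_\mu^s\ \hh_{n-|\mu|}(N,z;\mu)\ R_\mu(z)^{sN}\,.
$$
After division by $d^D$ and by $\int e^{\theta/N}>0$, the relation at $\ga$
becomes
\begin{equation}\label{rel}
\sum_{n\ge0}\xi^n\
\frac{N^{sn}\,(1-n/d)^D\,E(d-n;0)\ \Psi_n(N,z(d-n))}
{\big(d(d-1)\cdots(d-n+1)\big)^s}=0\,.
\end{equation}

The $n$-th term is $O(d^{\kappa-sn})$. The coefficient of a fixed power of $d$
in \eqref{rel} is therefore a polynomial in $\xi$, of degree bounded
independently of $N$. By \eqref{E} and the formula $D=(g-1)(N^2-1)$, the
coefficients of this polynomial are Laurent polynomials in $N$. If $N$ is
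prime, it vanishes at $N-1$ values of $\xi$. Taking all large primes, we see
that it vanishes identically in $N$ and $\xi$. Hence, each term of \eqref{rel}
is zero:
$$
\Psi_n(N,z)=0\quad\text{in }\C(z)\,,\qquad n\ge0\,,\quad N\ge1\,.
$$

The divisor of $R_\mu$ determines the set $\{\mu_j-j\}$. So the $R_\mu^s$ are
distinct nonzero elements of $\C(z)$. Over a field of characteristic $0$,
exponential sequences in $N$ with distinct nonzero bases are linearly
independent over the polynomials in $N$. Thus, every polynomial
$\hh_j(N,z;\mu)$ vanishes. By \eqref{N0}, $\hh_j(\mu)=0$ for all $j$ and $\mu$.
\end{proof}

\begin{pr}\label{pind}
The vectors $(\sigma_\ga(\ff_i))_\ga$ are linearly independent over $\C((q))$.
\end{pr}

\begin{proof}
The intersection numbers of $M_\ga$ are rational, so the coefficients of
$\sigma_\ga^T(\ff_i)$ lie in $\overline\Q[T]$. Its coordinates in the basis
$1,d,\dots,d^{s-1}$ are found by a triangular recursion which divides only by
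powers of $x_\ga$. They lie in $\overline\Q[T]((q))$ and are compatible with
specialization of $T$.

By Lemma \ref{lind}, some $r\times r$ minor of the matrix of coordinates is
nonzero at $T=0$. One of the $q$-coefficients of this minor is then a nonzero
polynomial in $\overline\Q[T]$. Since $\pi$ is transcendental, the minor is
nonzero at $T=1/2\pi\ii$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
Let $\ff_1,\dots,\ff_r$ be distinct even monomials, and suppose
$$
P(Z_{\ff_1},\dots,Z_{\ff_r})=0
$$
for a nonzero polynomial $P$ over $\KK$. Take $P$ of minimal total degree, and
multiply by a power of $q$ so that the coefficients are convergent power
series. By minimality, the series
$$
c_i=(\partial_iP)(Z_{\ff_1},\dots,Z_{\ff_r})\in\C[[q]]
$$
are not all zero. The coefficients of $P$ have symbol $0$, so Proposition
\ref{pLeib} gives
$$
\sum_ic_i\cdot\sigma_\ga(\ff_i)=0
$$
for every $\ga$. This contradicts Proposition \ref{pind}. \qed

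\subsection{Proof of Corollary \ref{nopde}}
Suppose a differential polynomial $P$ annihilates $\tau$. It involves only
$t_0,\dots,t_k$ for some $k\ge1$, and we set the other variables to zero. Let
$\iota$ be the involution $t_i\mapsto(-1)^it_i$.

The series $\tau$ is $\iota$-invariant. By Theorem \ref{T4}, its coefficients
at the invariant monomials are algebraically independent over $\KK$. Each
Taylor coefficient of $P(\tau)$ is a polynomial over $\KK$ in these
coefficients, and this polynomial must vanish identically. So $P$ annihilates
every $\iota$-invariant polynomial in $\C[t_0,\dots,t_k]$.

At a point $t\ne\iota(t)$, any finite jet is the jet of an invariant
polynomial. Hence, $P$ vanishes on a Zariski dense set of complex values of its
arguments, and $P=0$. \qed

\begin{thebibliography}{99}

\bibitem{ALR} D.~Accadia, D.~Lewa\'nski, and G.~Ruzza,
\emph{On the large genus of Hurwitz numbers}, arXiv:2604.12880.

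\bibitem{ASTT} M.~Alim, A.~Saha, J.~Teschner, and I.~Tulli,
\emph{Mathematical structures of non-perturbative topological string theory:
from GW to DT invariants}, Comm. Math. Phys. \textbf{399} (2023).

\bibitem{BO} S.~Bloch and A.~Okounkov,
\emph{The character of the infinite wedge representation},
Adv. Math. \textbf{149} (2000).

\bibitem{Bor} M.~Borinsky,
\emph{Generating asymptotics for factorially divergent sequences},
arXiv:1603.01236.

\bibitem{DK} S.~Douaud and A.-K.~Kashani-Poor,
\emph{Borel singularities and Stokes constants of the topological string free
energy on one-parameter Calabi-Yau threefolds}, arXiv:2412.16140.

\bibitem{Ec} J.~\'Ecalle, \emph{Les fonctions r\'esurgentes},
Publ. Math. d'Orsay, 1981.

\bibitem{EGGGL} B.~Eynard, E.~Garcia-Failde, A.~Giacchetto, P.~Gregori, and
D.~Lewa\'nski, \emph{Resurgent large genus asymptotics of intersection
numbers}, arXiv:2309.03143.

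\bibitem{GM} A.~Giambruno and S.~Mishchenko,
\emph{Irreducible characters of the symmetric group and exponential growth},
arXiv:1406.1653.

\bibitem{GT} D.~Gross and W.~Taylor,
\emph{Two-dimensional QCD is a string theory},
Nuclear Phys. B \textbf{400} (1993).

\bibitem{JK} L.~Jeffrey and F.~Kirwan,
\emph{Intersection theory on moduli spaces of holomorphic bundles of arbitrary
rank on a Riemann surface}, Ann. of Math. \textbf{148} (1998).

\bibitem{LS} M.~Liebeck and A.~Shalev,
\emph{Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random
quotients and random walks}, J. Algebra \textbf{276} (2004).

\bibitem{Mar} M.~Mari\~no,
\emph{Les Houches lectures on non-perturbative topological strings},
arXiv:2411.16211.

\bibitem{Me} A.~Mednykh,
\emph{On unramified coverings of compact Riemann surfaces},
Soviet Math. Dokl. \textbf{20} (1979).

\bibitem{MS} C.~Mitschi and D.~Sauzin,
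\emph{Divergent series, summability and resurgence I},
Lecture Notes in Math. \textbf{2153}, Springer, 2016.

\bibitem{MP} T.~M\"uller and J.-C.~Puchta,
\emph{Character theory of symmetric groups and subgroup growth of surface
groups}, J. London Math. Soc. \textbf{66} (2002).

\bibitem{OP1} A.~Okounkov and R.~Pandharipande,
\emph{Gromov-Witten theory, Hurwitz theory, and completed cycles},
Ann. of Math. \textbf{163} (2006).

\bibitem{OP2} A.~Okounkov and R.~Pandharipande,
\emph{The equivariant Gromov-Witten theory of $\mathbf{P}^1$},
Ann. of Math. \textbf{163} (2006).

\bibitem{Sz} A.~Szenes, \emph{The combinatorics of the Verlinde formulas}, in
Vector bundles in algebraic geometry (Durham, 1993), Cambridge Univ. Press, 1995.

\bibitem{W} E.~Witten, \emph{Two dimensional gauge theories revisited},
J. Geom. Phys. \textbf{9} (1992).

\end{thebibliography}
\end{document}
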